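\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Optimal Approximation Rates on Barron Spaces for Neural Networks with Logistic and Related Activation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal exponent in Barron's approximation theorem for two-layer networks with the logistic or hyperbolic tangent activation function, in every dimension $d\geq 2$. Since the 1990s there has been a gap between the attainable exponent $\frac12+\frac1{2d}$ and the entropy barrier $\frac12+\frac1d$. Our first result is that the barrier is attained. More generally, for $s>\frac{d}{2(d-1)}$, networks with $n$ neurons approximate the Barron space $\mathcal B^s$ uniformly at the rate $n^{-\frac12-\frac sd}$ whenever the activation function has an exponential tail. This class also contains SoftPlus, SiLU, ELU, GELU and the Gaussian. For the logistic function the rate is optimal up to a logarithm, with no restriction on the weights. Our second result is that the exponent depends on the sigmoid: for the arctangent it is $\frac12+\frac1{2d}$. Finally, we show that logistic networks can improve on this smaller exponent only by using superpolynomially large weights.
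\end{abstract}

\section{Introduction}
A two-layer neural network with $n$ neurons and activation function $\sigma$ is an element of
\begin{equation}
 \Sigma_d^n(\sigma)=\Big\{\sum_{j=1}^n\beta_j\sigma(w_j\cdot x+b_j):\ w_j\in\mathbb R^d,\ b_j,\beta_j\in\mathbb R\Big\}.
\end{equation}
As far as density is concerned, all continuous non-polynomial activation functions are equally good \cite{llps}. The quantitative theory centers on Barron's theorem \cite{barron93}. Write $f(x)=\int e^{i\xi\cdot x}\hat f(\xi)d\xi$, and let $\mathcal B^s$ be the space of real functions for which
\begin{equation}
 \|f\|_{\mathcal B^s}=\int_{\mathbb R^d}(1+|\xi|)^s|\hat f(\xi)|d\xi
\end{equation}
is finite. Barron showed that sigmoidal networks approximate $\mathcal B^1$ in $L^2(\Omega)$ at the rate $n^{-\frac12}$, on any bounded domain $\Omega$.

The best possible exponent has been in question ever since. Makovoz \cite{makovoz} improved the rate to $n^{-\frac12-\frac1{2d}}$, while entropy arguments exclude exponents above $\frac12+\frac1d$ when the weights are bounded \cite{barron92,makovoz}. For the convex hull of the half-space indicators, Siegel and Xu \cite{sx-sharp} closed the corresponding gap in favor of Makovoz's exponent. That class is larger than a ball of $\mathcal B^1$, and their lower bound does not apply to Barron's original space.

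General activation functions are studied by Siegel and Xu in \cite{sx-general}, which is our starting point. Building on \cite{kb}, they obtain the rate $n^{-\frac12-\frac{t}{(2+t)(d+1)}}$ in $H^m(\Omega)$ for $f\in\mathcal B^{m+1+\epsilon}$, where $t\leq\epsilon$ depends on the decay of $\sigma$, and they ask whether it can be improved. For powers of the ReLU, exponents up to $\frac12+\frac{2s-1}{2d}$ on $\mathcal B^s$ follow from \cite{sx-high,sx-sharp}. The entropy exponent $\frac12+\frac sd$ has been reached with the cosine activation function \cite{sx-high,msx}, for which a Fourier mode is a single neuron, and recently with ReLU networks of growing depth \cite{mayang}. To our knowledge, it has not been reached for $d\geq2$ by two-layer networks with any of the usual non-oscillatory activation functions. The known constructions for smooth $\sigma$ \cite{mhaskar,lmx} pass through polynomials. They spend about $N$ neurons on one Fourier mode of frequency $N$, or $N^d$ neurons on all such modes together.

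We show that $M\leq N^d$ arbitrary modes of frequency at most $N$ cost only about $NM^{1-1/d}$ neurons, provided that $\sigma$ has an exponential tail (Theorem \ref{modes} and Definition \ref{tail}). This gives the rate $n^{-\frac12-\frac{s-m}d}$ in $W^{m,\infty}(\Omega)$ whenever $s-m>\frac d{2(d-1)}$ (Theorem \ref{rate} and Corollary \ref{general}). For the logistic function and the hyperbolic tangent we prove a matching lower bound (Theorem \ref{lower}). In particular, for these two activation functions, $d\geq3$ and $1\leq p\leq\infty$,
\begin{equation}\label{headline}
 (n\log n)^{-\frac12-\frac1d}\lesssim\sup_{\|f\|_{\mathcal B^1}\leq1}\ \inf_{f_n\in\Sigma_d^n(\sigma)}\|f-f_n\|_{L^p(\Omega)}\lesssim n^{-\frac12-\frac1d}.
\end{equation}
For $d=2$ the same holds with a factor $(\log n)^{7/2}$ on the right. No argument valid for all sigmoids can give \eqref{headline}, because for the arctangent the exact order in $L^2$ is $n^{-\frac12-\frac1{2d}}$ (Corollary \ref{arctan}). Thus both ends of the classical gap occur among standard analytic sigmoids.

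The idea behind the upper bound is analytic continuation in the weights. Far out in its tail, a neuron is a real exponential $e^{w\cdot x}$, and a Fourier mode is the same function with $w$ imaginary. We construct a single real rational curve in $\mathbb C^d$ which passes close to all the required imaginary weights, and we place the neurons at real points of this curve. Extracting new functions from nearby inner weights is an idea familiar from \cite{mhaskar}, and controlling a function of several complex variables along analytic discs is standard in pluripotential theory \cite{poletsky}. What is new is the curve, and the count of the real points needed on it.

Section 2 contains three preparatory lemmas, and Section 3 the construction of the curve. In Section 4 we derive the approximation rates and prove their optimality. Section 5 treats the arctangent and the size of the weights. We close with the questions which remain open.

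\section{Preliminaries}
Throughout, $d\geq2$ and $\Omega\subset\mathbb R^d$ is a bounded domain. An invertible affine change of variables preserves $\Sigma_d^n(\sigma)$ and changes Barron and Sobolev norms by bounded factors. We may therefore assume that $\Omega\subset Q=[-1,1]^d$ when proving upper bounds, and that $\Omega\supset Q$ when proving lower bounds.

For $s\geq0$, let $X^s$ be the complex Banach space of functions on $Q$ with the quotient norm
\begin{equation}
 \|f\|_{X^s}=\inf\Big\{\sum_{k\in\mathbb Z^d}(1+|k|)^s|c_k|:\ f(x)=\sum_{k\in\mathbb Z^d}c_ke^{ik\cdot x}\text{ on }Q\Big\}.
\end{equation}
It embeds in $C^m(Q)$ for $m\leq s$. The passage from Fourier integrals to series of this kind is also used in \cite{sx-high}. For $\zeta\in\mathbb C^d$ we write $e_\zeta(x)=e^{\zeta\cdot x}$, where the dot product is bilinear.

\begin{lemma}\label{space}
 The map $\zeta\mapsto e_\zeta$ is entire with values in $X^s$, and
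 \begin{equation}
  \|e_\zeta\|_{X^s}\leq C(1+|\zeta|)^se^{C|\Re\zeta|},\qquad C=C(d,s).
 \end{equation}
 In particular, $\|f\|_{X^s}\leq C\|f\|_{\mathcal B^s}$.
\end{lemma}
\begin{proof}
 Fix $\chi\in C_c^\infty((-2,2)^d)$ with $\chi=1$ on $Q$. The Fourier coefficients $c_k(\zeta)$ of the $2\pi$-periodic extension of $\chi e_\zeta$ are entire in $\zeta$. Integration by parts gives
 $$|c_k(\zeta)|\lesssim e^{C|\Re\zeta|}(1+|k-\Im\zeta|)^{-s-d-1}.$$
 Since $1+|k|\leq(1+|\zeta|)(1+|k-\Im\zeta|)$, the series $\sum_k(1+|k|)^s|c_k(\zeta)|$ converges locally uniformly and satisfies the stated bound. For the last claim, write $f=\int\hat f(\xi)e_{i\xi}d\xi$.
\end{proof}

Next we record a theorem of DeVore and Temlyakov \cite{dt}. The restriction on the frequencies of $T_M$ is obtained by applying a de la Vall\'ee Poussin operator to their approximant.

\begin{lemma}\label{sparse}
 Let $M,N$ be positive integers. Let $T$ be a trigonometric polynomial with frequencies in $\mathbb Z^d\cap[-N,N]^d$, whose coefficients have $\ell^1$ norm $A$. There is a trigonometric polynomial $T_M$ with at most $M$ frequencies, all in $\mathbb Z^d\cap[-2N,2N]^d$, such that
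 \begin{equation}
  \|T-T_M\|_{L^\infty(\mathbb R^d)}\leq C(d)\,AM^{-\frac12}\big(\log(2+N^d/M)\big)^{\frac12}.
 \end{equation}
\end{lemma}

The last lemma concerns holomorphic functions on an annulus with small holes. If the holes have the right sizes, then smallness on the inner circle is passed on to circles around all the holes at once, and the costs of the individual holes essentially add up.

\begin{lemma}\label{holes}
 Let $0<2\eta\leq\delta\leq1$. Let $p_1,\dots,p_J\in\mathbb C$ satisfy $3\leq|p_j|\leq\frac72$ and $|p_j-p_k|\geq\delta$ for $j\neq k$. Let $\Lambda,\Lambda_1,\dots,\Lambda_J>0$ satisfy
 \begin{equation}\label{budget}
  \Lambda\geq216\max_j\sum_{k=1}^J\Lambda_k\log\frac{32}{\max(|p_j-p_k|,\eta)}.
 \end{equation}
 Then there are $\epsilon_j\in(0,\eta]$ with the following property. Suppose that $G$ is holomorphic near
 $$\Delta=\{t:\ 1\leq|t|\leq16,\ |t-p_j|\geq\epsilon_j/2\text{ for all }j\},$$
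 and that $\log|G|$ is at most $-\Lambda$ on $|t|=1$, at most $\Lambda/2$ on $|t|=16$, and at most $\Lambda_j$ on $|t-p_j|=\epsilon_j/2$ for each $j$. Then, for each $j$,
 \begin{equation}
  \log|G|\leq-\Lambda_j\quad\text{on }|t-p_j|=\epsilon_j.
 \end{equation}
 The radii $\epsilon_j$ are given by a formula which involves the points only through the numbers $|p_j|$ and $|p_j-p_k|$.
\end{lemma}
\begin{proof}
 We compare $\log|G|$ with the harmonic function
 \begin{equation}
  u(t)=-\Lambda+\frac{3\Lambda}2\,\frac{\log|t|}{\log16}+6\sum_k\Lambda_k\log\frac{32}{|t-p_k|}.
 \end{equation}
 The sum is nonnegative for $|t|\leq16$. Hence $u\geq-\Lambda$ on $|t|=1$ and $u\geq\Lambda/2$ on $|t|=16$. Let $u_j$ denote $u$ with the term $k=j$ omitted, and define $\epsilon_j$ by
 \begin{equation}\label{radius}
  6\Lambda_j\log(32/\epsilon_j)+u_j(p_j)=-2\Lambda_j.
 \end{equation}
 Every logarithm in \eqref{budget} exceeds $1$, so $\sum_k\Lambda_k\leq\Lambda/216$. By \eqref{budget} we also have $u_j(p_j)\leq-\Lambda/4+\Lambda/36$. It follows that $6\Lambda_j\log(32/\epsilon_j)\geq\Lambda/6$. Put $x=\Lambda/\Lambda_j$, so that $x\geq216\log(32/\eta)$. Using $xe^{-x/72}\leq27$, we get
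 \begin{equation}
  \epsilon_j\leq x\epsilon_j\leq32xe^{-x/36}\leq32\cdot27\,(\eta/32)^3\leq\eta.
 \end{equation}
 On the disc $|t-p_j|\leq\epsilon_j$ we have $|t|\geq2$ and $|t-p_k|\geq\delta/2$ for $k\neq j$, and so $|\nabla u_j|\leq2\Lambda/\delta$. Therefore $|u_j(t)-u_j(p_j)|\leq2\Lambda_jx\epsilon_j/\delta\leq\Lambda_j$ on this disc. Now \eqref{radius} gives
 $$u\geq(6\log2-3)\Lambda_j\geq\Lambda_j\ \text{ on }|t-p_j|=\epsilon_j/2,\qquad u\leq-\Lambda_j\ \text{ on }|t-p_j|=\epsilon_j.$$
 Thus the subharmonic function $\log|G|-u$ is nonpositive on $\partial\Delta$, and hence on $\Delta$. The circles $|t-p_j|=\epsilon_j$ lie in $\Delta$, and the lemma follows.
\end{proof}

\section{Fourier Modes from Real Exponentials}
The main step of the paper is to show that many Fourier modes can share one small set of real exponentials.

\begin{theorem}\label{modes}
 Let $s\geq0$ and $0<\tau<1$. Let $h,K$ be positive integers, $N=hK$, and $S\subset\mathbb Z^d\cap[-N,N]^d$. There are real vectors $w_1,\dots,w_n\in\mathbb R^d$, with
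 \begin{equation}\label{count}
  n\leq C(d,s,\tau)\,h(1+\log h)^d(|S|+K^d),
 \end{equation}
 such that for every $\xi\in S$,
 \begin{equation}
  \inf_{\beta\in\mathbb C^n}\Big\|e_{i\xi}-\sum_{j=1}^n\beta_je_{w_j}\Big\|_{X^s}\leq\frac{\tau N^s}h.
 \end{equation}
\end{theorem}
If $|S|=M=K^d$, then up to the logarithm \eqref{count} equals $NM^{1-1/d}$. This is the length of a comb which visits $M$ given points of the cube. The comb has one segment in the first coordinate direction, about $K$ segments in the second direction attached to it, and so on, and finally a segment of length about $h$ for each point. Our curve follows such a comb, with each segment replaced by a piece of a complex line.

\begin{proof}
 \emph{Step 1: the comb.} Let $I=\{\pm\frac12,\pm\frac32,\dots,\pm(K-\frac12)\}$. For $\iota\in I^d$, let $S_\iota$ be the part of $S$ in the closed cube $h(\iota+[-\frac12,\frac12]^d)$. We enlarge $S$ by adding $-S$ and $h\mathbb Z^d\cap[-N,N]^d$, which affects only the constant in \eqref{count}. Then
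 $$S_{-\iota}=-S_\iota,\qquad1\leq|S_\iota|\leq H:=(h+1)^d.$$
 Number the elements of each $S_\iota$ by $1,\dots,|S_\iota|$, giving $\xi\in S_\iota$ and $-\xi\in S_{-\iota}$ the same number.

 We form a rooted tree. For $0\leq j<d$, its vertices of level $j$ are the words $(\iota_1,\dots,\iota_j)\in I^j$, and the parent of a word is obtained by deleting its last letter. The root $o$ is the empty word. The vertices of level $d$, or leaves, are the pairs $(\iota,\xi)$ with $\iota\in I^d$ and $\xi\in S_\iota$. The parent of such a leaf is $(\iota_1,\dots,\iota_{d-1})$. To each vertex $b\neq o$ we assign the point $p_b=3+iy_b$, where
 \begin{equation}
  y_b=\frac{\iota_j}K\ \text{ if }b=(\iota_1,\dots,\iota_j),\qquad y_b=\frac1K\Big(\iota_d+\frac{l\operatorname{sgn}\iota_d}{4H}\Big)\ \text{ if }b=(\iota,\xi)\text{ and }\xi\text{ has number }l.
 \end{equation}
 Then $|y_b|\leq1$, and the points assigned to siblings are at least $\delta:=1/(4HK)$ apart.

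 Each vertex $a$ also receives a base point $z_a$ and a direction $v_a$ in $\mathbb C^d$. If $a$ has level $j<d$, let $v_a$ be $N$ times the $(j+1)$-st coordinate vector. Set
 \begin{equation}\label{base}
  z_o=-3N(1,\dots,1),\qquad z_b=z_a+p_bv_a\quad\text{for each child }b\text{ of }a.
 \end{equation}
 For a leaf $b=(\iota,\xi)$, the vector $z_b/i$ is real and lies in the cube with index $\iota$. In this case we set $v_b=i\xi-z_b$, so that $|v_b|\leq\sqrt d\,h$. With $V=\sqrt d\,N$, we have $|v_a|\leq V$ and $|z_a|\leq3V$ for all $a$.

 Changing the signs of all letters and of $\xi$ defines a symmetry $a\mapsto a^*$ of the tree, which conjugates $p_a$, $z_a$ and $v_a$.

 Let $P$ be the number of vertices, and put
 \begin{equation}
  \rho=\frac{c\tau}h,\qquad\eta=\frac{\rho\delta}{2PV},
 \end{equation}
 where $c=c(d,s)\in(0,1)$ is chosen in Step 4. Since $P$ and $1/\delta$ are $O(N^d)$, we have $\log(32/\eta)\leq C(d,s,\tau)(1+\log N)$.

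 \emph{Step 2: the radii.} Let $M_a$ be the number of leaves descending from $a$, with $M_a=1$ for a leaf, and let $\ell=1+\log h$. We claim that for every child $b$ of a vertex $a$,
 \begin{equation}\label{potential}
  \sum_{b'\text{ child of }a}\frac{M_{b'}}{M_a}\log\frac{32}{\max(|p_b-p_{b'}|,\eta)}\leq C_0\ell,\qquad C_0=C_0(d,s,\tau).
 \end{equation}
 Let $a$ have level $j$, and group its children according to the letter $\iota_{j+1}$. Each group accounts for at most $H(2K)^{d-j-1}$ leaves, while $M_a\geq(2K)^{d-j}$. So each group has total weight at most $\min(1,\frac H{2K})$ in \eqref{potential}. Children whose letters differ by $k\geq1$ satisfy $|p_b-p_{b'}|\geq k/(2K)$, and for them the logarithm is at most $\log(64H)+\log_+\frac K{Hk}$. The left side of \eqref{potential} is therefore at most
 $$\min\Big(1,\frac HK\Big)\log\frac{32}\eta+\log(64H)+\frac HK\sum_{k\geq1}\log_+\frac K{Hk}.$$
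 The last term is at most $1$, because $\sum_{k\geq1}\log_+(y/k)\leq y$. For the first term we use $\log N=\log h+\log K$ and $\min(1,H/K)\log K\leq1+\log H$. Since $\log H\lesssim\ell$, this proves \eqref{potential}.

 Let $B\geq216C_0+1$ be a constant, to be fixed in Step 4. For $a$ of level $j$, put
 \begin{equation}
  \Lambda_a=Bh(B\ell)^{d-j}M_a.
 \end{equation}
 By \eqref{potential}, condition \eqref{budget} holds at every non-leaf $a$, with $\Lambda=\Lambda_a$ and with the data $p_b,\Lambda_b$ of its children. Lemma \ref{holes} thus provides a radius $\epsilon_b\in(0,\eta]$ for each $b\neq o$. Moreover, $\epsilon_{b^*}=\epsilon_b$.

 \emph{Step 3: the curve.} Define M\"obius functions $t_a$ of a complex variable $t$, and a rational map $\gamma$, by
 \begin{equation}\label{curve}
  t_o=t,\qquad t_b=\frac{\epsilon_b}{t_a-p_b}\quad\text{for each child }b\text{ of }a,\qquad\gamma=z_o+\sum_at_av_a,
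 \end{equation}
 where the sum runs over all vertices. By induction on the level, $t_{a^*}(\bar t)=\overline{t_a(t)}$. Hence $\gamma(\bar t)=\overline{\gamma(t)}$, and $\gamma$ is real on the real axis.

 Each $t_a$ is a coordinate on the Riemann sphere. Let $\Delta_a$ be the set where $1\leq|t_a|\leq16$ and $|t_b|\leq2$ for all children $b$ of $a$. In the coordinate $t_a$, this is the region in Lemma \ref{holes}. For the root, we add the disc $|t|\leq1$ to $\Delta_o$. We claim that $\gamma$ has no poles on $\Delta_a$, and that there
 \begin{equation}\label{chart}
  |\gamma-z_a-t_av_a|\leq\begin{cases}\rho&\text{if }a\text{ is a leaf},\\ \rho+2V&\text{otherwise.}\end{cases}
 \end{equation}
 To see this, fix a point of $\Delta_a$ and consider the terms in \eqref{curve}.
 \begin{enumerate}
  \item Let $a'$ be a proper ancestor of $a$, and $a''$ its child on the path to $a$. If $|t_{a''}|\geq1$, then $|t_{a'}-p_{a''}|\leq\eta$, and in particular $|t_{a'}|\geq1$. By induction this holds along the whole path. By \eqref{base}, the ancestors contribute $z_a-z_o$, with an error of at most $\eta V$ each.
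  \item Any other child $b$ of such an ancestor $a'$ has $|t_{a'}-p_b|\geq\delta/2$, and so $|t_b|\leq2\eta/\delta\leq1$.
  \item Every child $b$ of $a$ has $|t_b|\leq2$. With at most one exception, $|t_a-p_b|\geq\delta/2$ and so $|t_b|\leq2\eta/\delta$.
  \item If $|t_b|\leq2$, then $|t_{b'}|\leq\eta$ for every child $b'$ of $b$, because $|p_{b'}|\geq3$. By induction this covers all remaining vertices.
 \end{enumerate}
 Since $2PV\eta/\delta=\rho$, summing these bounds gives \eqref{chart}. The last item also shows that the circles $|t_b|=1$ and $|t_b|=2$ lie in $\Delta_b$, and that the disc $|t|\leq2$ lies in $\Delta_o$.

 \emph{Step 4: propagation of smallness.} Let $n=\lceil3\Lambda_o\rceil$. Since $M_o\leq2^d|S|$, this number satisfies \eqref{count}. Choose distinct $x_1,\dots,x_n\in[0,\frac1{10}]$, and set $w_j=\gamma(x_j)\in\mathbb R^d$.

 Let $\lambda$ be a linear functional on $X^s$ of norm at most $1$ which annihilates all the $e_{w_j}$. By the Hahn--Banach theorem, it suffices to show that $|\lambda(e_{i\xi})|\leq\tau N^s/h$ for $\xi\in S$. By Lemma \ref{space}, there is $C_1=C_1(d,s)$ such that the entire function $F(\zeta)=\lambda(e_\zeta)/(C_1N^s)$ satisfies
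 \begin{equation}\label{growth}
  \log|F(\zeta)|\leq C_1|\Re\zeta|\qquad\text{for }|\zeta|\leq22V.
 \end{equation}
 Let $G=F\circ\gamma$. By \eqref{chart}, we have $|\gamma|\leq22V$ on every $\Delta_a$. If $a$ is a leaf, then $z_a$ is imaginary, and so $|\Re\gamma|\leq17\sqrt d\,h$ on $\Delta_a$. On the other hand, $\Lambda_a=Bh$ for a leaf, and $\Lambda_a\geq BhM_a\geq BN$ otherwise. For $B$ large we therefore have
 \begin{equation}\label{apriori}
  \log|G|\leq\Lambda_a/2\quad\text{on }\Delta_a,\text{ for every vertex }a.
 \end{equation}

 We now prove, by induction on the level, that
 \begin{equation}\label{small}
  \log|G|\leq-\Lambda_a\quad\text{on }|t_a|=1.
 \end{equation}
 For the root, note that $G$ vanishes at $x_1,\dots,x_n$. The Blaschke factors $2(t-x_j)/(4-x_jt)$ have modulus $1$ on $|t|=2$, and modulus at most $\frac{22}{39}<e^{-1/2}$ on $|t|=1$. Dividing $G$ by their product and using \eqref{apriori}, we get $\log|G|\leq\Lambda_o/2-n/2\leq-\Lambda_o$ on $|t|=1$.

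 Suppose that \eqref{small} holds for a non-leaf $a$. The circles $|t_a-p_b|=\epsilon_b/2$ and $|t_a-p_b|=\epsilon_b$ are the circles $|t_b|=2$ and $|t_b|=1$. Thus \eqref{apriori}, applied to $a$ and to its children, supplies the remaining hypotheses of Lemma \ref{holes}. The conclusion of that lemma is \eqref{small} for the children.

 Finally, let $\xi\in S$ and choose a leaf $b=(\iota,\xi)$. At the point where $t_b=1$ we have $|G|\leq e^{-Bh}$ by \eqref{small}, and $|\gamma-i\xi|\leq\rho$ by \eqref{chart}. By \eqref{growth} and Cauchy's estimates, $F$ has Lipschitz constant at most $C_2(d,s)$ on the unit ball about $i\xi$. Hence
 \begin{equation}
  |\lambda(e_{i\xi})|\leq C_1N^s\big(e^{-Bh}+C_2c\tau/h\big).
 \end{equation}
 The constants $C_1$ and $C_2$ depend on neither $c$ nor $B$. We first choose $c\leq1/(2C_1C_2)$, and then $B=B(d,s,\tau)$ large. The right side is then at most $\tau N^s/h$.
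\end{proof}

\section{Optimal Rates in Sobolev Norms}
We now turn Theorem \ref{modes} into an approximation rate. We treat the activation function $\exp(t)=e^t$ first, and deduce the general case from it.

\begin{theorem}\label{rate}
 Let $m\geq0$ be an integer, let $r=s-m>0$, and put $r_0=\frac d{2(d-1)}$ and
 \begin{equation}\label{rho}
  \rho_n=\begin{cases}n^{-\frac12-\frac rd}&\text{if }r>r_0,\\ n^{-r}(\log2n)^{\frac12+(d+1)r}&\text{if }r\leq r_0.\end{cases}
 \end{equation}
 Then for every $f\in\mathcal B^s$ and $n\geq1$,
 \begin{equation}
  \inf_{f_n\in\Sigma_d^n(\exp)}\|f-f_n\|_{W^{m,\infty}(\Omega)}\leq C(d,s,m,\Omega)\,\rho_n\|f\|_{\mathcal B^s}.
 \end{equation}
\end{theorem}
The two exponents in \eqref{rho} agree at $r=r_0$, so the exponent is always $\min(r,\frac12+\frac rd)$. Since $r_0\leq1$, Barron's case $r=1$ has the exponent $\frac12+\frac1d$ in every dimension $d\geq2$. The constant depends on $d$, so for moderate $n$ the theorem does not replace the dimension independent bounds of \cite{barron93,sx-general}.

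Theorem \ref{modes} reproduces low frequencies only up to a fixed relative error. However, that error is small in the norm of $X^s$ itself. It can therefore be approximated again, and this is how we avoid logarithms when $r>r_0$.

\begin{proof}
 Let $E(n)$ be the supremum, over $\|f\|_{X^s}\leq1$, of the distance in $C^m(Q)$ from $f$ to the sums $\sum_{j=1}^n\beta_je_{w_j}$ with $\beta_j\in\mathbb C$ and $w_j\in\mathbb R^d$. This quantity is bounded and non-increasing in $n$. By Lemma \ref{space}, and by taking real parts, it suffices to prove that $E(n)\lesssim\rho_n$.

 Write $f=\sum_kc_ke_{ik}$ with $\sum_k(1+|k|)^s|c_k|\leq2$. Let $F_0$ be the part of the series with $|k|_\infty\leq1$, and for $j\geq1$ let $F_j$ be the part with $2^{j-1}<|k|_\infty\leq2^j$. If $A_j$ is the $\ell^1$ norm of the coefficients of $F_j$, then
 \begin{equation}\label{blocks}
  \sum_{j\geq0}2^{js}A_j\lesssim1.
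 \end{equation}
 If $r>r_0$, fix $\mu>\frac d{d-1}$ with $(\mu-1)d/2<r$. Otherwise let $\mu=\frac d{d-1}$, so that $(\mu-1)d/2=r_0$. For an integer $J\geq1$, define
 \begin{equation}
  h_j=2^{\lceil\mu(j-J)_+\rceil},\qquad K_j=2^{j+1}/h_j.
 \end{equation}
 Each $K_j$ is a power of two, and only finitely many of them are at least $1$.

 We first sparsify each block. For $j\leq J$, let $T_j=F_j$. For $j>J$ with $K_j\geq1$, let $T_j$ be the approximant to $F_j$ with at most $K_j^d$ frequencies given by Lemma \ref{sparse}. If $K_j<1$, let $T_j=0$. For $j=J+l$ with $l\geq1$, Bernstein's inequality gives in both cases
 \begin{equation}\label{sparse-error}
  \|F_j-T_j\|_{C^m(Q)}\lesssim2^{jm}A_jK_j^{-\frac d2}l^{\frac12}\lesssim(2^{js}A_j)\,2^{-J(r+\frac d2)}\,l^{\frac12}\,2^{l\left(\frac{(\mu-1)d}2-r\right)}.
 \end{equation}
 The coefficients of every $T_j$ have $\ell^1$ norm $O(h_jA_j)$. Indeed, for $j>J$, the Cauchy--Schwarz inequality and Parseval's identity bound this norm by $A_j+K_j^{d/2}\|F_j-T_j\|_{L^\infty(\mathbb R^d)}$.

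 Whenever $K_j\geq1$, the polynomial $T_j$ has $O(K_j^d)$ frequencies, and they lie in $[-h_jK_j,h_jK_j]^d$. We apply Theorem \ref{modes} to these frequencies, with a tolerance $\tau$ to be chosen. This gives a combination $g_j$ of real exponentials with $\|T_j-g_j\|_{X^s}\lesssim\tau2^{js}A_j$. Let $T=\sum_jT_j$ and $g=\sum_jg_j$. By \eqref{blocks},
 \begin{equation}\label{residual}
  \|T-g\|_{X^s}\leq C_*\tau,
 \end{equation}
 where $C_*\geq1$ is independent of $\tau$, $J$ and $f$. The number of exponentials in $g$ is at most
 \begin{equation}\label{total}
  C(\tau)\sum_{j:\,K_j\geq1}h_j(1+\log h_j)^dK_j^d\leq C'(\tau)\,2^{Jd}\Big(1+\sum_{l\geq1:\,K_{J+l}\geq1}l^d\,2^{l(d-\mu(d-1))}\Big).
 \end{equation}

 If $r>r_0$, then \eqref{total} is $O(2^{Jd})$, while \eqref{blocks} and \eqref{sparse-error} give $\|f-T\|_{C^m(Q)}\lesssim2^{-J(r+d/2)}$.

 If $r\leq r_0$, then $K_{J+l}\geq1$ exactly when $l\leq(d-1)(J+1)$, so \eqref{total} is $O(2^{Jd}J^{d+1})$. By \eqref{sparse-error}, these blocks contribute $O(J^{1/2}2^{-Jdr})$ to $\|f-T\|_{C^m(Q)}$. The remaining blocks have $j>dJ$, and contribute at most a constant times $\sum_{j>dJ}2^{jm}A_j\lesssim2^{-Jdr}$.

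 In either case, take the largest $J$ for which the bound on the number of exponentials is at most $n$. Then $\|f-T\|_{C^m(Q)}\leq C(\tau)\rho_n$. We write $f=g+(f-T)+(T-g)$ and approximate the last term with $n$ further exponentials. By \eqref{residual},
 \begin{equation}\label{recursion}
  E(2n)\leq C(\tau)\rho_n+C_*\tau E(n).
 \end{equation}
 After increasing $C(\tau)$, this also holds for the finitely many $n$ for which no $J$ is available.

 Let $\alpha=\min(r,\frac12+\frac rd)$, so that $\rho_n\leq2^\alpha\rho_{2n}$, and choose $\tau=2^{-\alpha-1}/C_*$. Then \eqref{recursion} gives
 $$\frac{E(2n)}{\rho_{2n}}\leq2^\alpha C(\tau)+\frac12\,\frac{E(n)}{\rho_n}.$$
 Hence $E(n)/\rho_n$ is bounded along the powers of two, and by monotonicity for all $n$.
\end{proof}

The theorem carries over to every activation function from which $e^t$ can be recovered with a fixed number of neurons.

\begin{definition}\label{tail}
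 We say that $\sigma$ has an exponential tail of order $m$ if there are an integer $n_0$ and functions $\nu_k\in\Sigma_1^{n_0}(\sigma)$ which converge to $e^t$ in $C^m$ on every bounded interval as $k\to\infty$.
\end{definition}

\begin{corollary}\label{general}
 Suppose that $\sigma$ has an exponential tail of order $m$, let $s>m$, and let $\rho_n$ be as in \eqref{rho}. Then for every $f\in\mathcal B^s$ and $n\geq1$,
 \begin{equation}
  \inf_{f_n\in\Sigma_d^n(\sigma)}\|f-f_n\|_{W^{m,\infty}(\Omega)}\leq C(d,s,m,\Omega,n_0)\,\rho_n\|f\|_{\mathcal B^s}.
 \end{equation}
\end{corollary}
\begin{proof}
 Replacing $\exp$ by $\nu_k$ shows that every element of $\Sigma_d^n(\exp)$ is a limit in $W^{m,\infty}(\Omega)$ of elements of $\Sigma_d^{nn_0}(\sigma)$. We apply Theorem \ref{rate} with $\lfloor n/n_0\rfloor$ neurons, and use $f_n=0$ if $n<n_0$.
\end{proof}

The following activation functions have exponential tails of every order. Here $\Phi$ is the standard normal distribution function, and a constant counts as one neuron.
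\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Activation Function & $\sigma(t)$ & $n_0$ & $\nu_k(t)$\\ \hline
Logistic & $(1+e^{-t})^{-1}$ & 1 & $e^k\sigma(t-k)$\\ \hline
Hyperbolic Tangent & $\tanh t$ & 2 & $\frac12e^k\big(1+\sigma(\frac{t-k}2)\big)$\\ \hline
SoftPlus & $\log(1+e^t)$ & 1 & $e^k\sigma(t-k)$\\ \hline
SiLU & $t(1+e^{-t})^{-1}$ & 1 & $-k^{-1}e^k\sigma(t-k)$\\ \hline
Mish & $t\tanh(\log(1+e^t))$ & 1 & $-k^{-1}e^k\sigma(t-k)$\\ \hline
ELU & $\max(t,0)+\min(e^t-1,0)$ & 2 & $e^k(1+\sigma(t-k))$\\ \hline
Gaussian & $e^{-t^2/2}$ & 1 & $\sigma(t/k-k)/\sigma(-k)$\\ \hline
Probit & $\Phi(t)$ & 1 & $\sigma(t/k-k)/\sigma(-k)$\\ \hline
GELU & $t\Phi(t)$ & 1 & $\sigma(t/k-k)/\sigma(-k)$\\ \hline
\end{tabular}
\end{center}
For the last two rows, note that $\Phi(t/k-k)$ is a constant multiple of $\int_{-\infty}^te^{u-u^2/(2k^2)}du$.

Next we show that the exponent $\frac12+\frac rd$ cannot be improved. Our networks have very large weights, so we need a lower bound which does not restrict them. We use the method of Maiorov and Meir \cite{mm}. It rests on the observation of Bartlett and Williamson \cite{bw} that, on a lattice, a logistic network is a rational function of suitable parameters.

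\begin{theorem}\label{lower}
 Suppose that $\sigma(t)=P_1(t,e^t)/P_2(t,e^t)$ for real polynomials $P_1,P_2$ with $P_2(t,e^t)>0$ on $\mathbb R$. Then for $s\geq m$ and $n\geq2$,
 \begin{equation}
  \sup_{\|f\|_{\mathcal B^s}\leq1}\ \inf_{f_n\in\Sigma_d^n(\sigma)}\|f-f_n\|_{W^{m,1}(\Omega)}\geq c(d,s,m,\Omega,\sigma)\,(n\log n)^{-\frac12-\frac{s-m}d}.
 \end{equation}
\end{theorem}
\begin{proof}
 Fix a real $\phi\in C_c^\infty((0,1)^d)$ with $\partial_1^m\phi=1$ on $[\frac14,\frac34]^d$. For an integer $L$, let $\Gamma=\{0,\dots,L-1\}^d$ and $N=L^d$. For $\epsilon\in\{\pm1\}^\Gamma$, put
 $$f_\epsilon(x)=L^{-m}\sum_{k\in\Gamma}\epsilon_k\phi(Lx-k).$$
 For independent random signs, $\mathbb E|\hat f_\epsilon(\xi)|\leq L^{-m-d}N^{1/2}|\hat\phi(\xi/L)|$. By Markov's inequality, at least $2^{N-1}$ sign vectors satisfy $\|f_\epsilon\|_{\mathcal B^s}\lesssim L^{s-m+d/2}$.

 Suppose that for each of these there is $g\in\Sigma_d^n(\sigma)$ with $\|\partial_1^m(f_\epsilon-g)\|_{L^1([0,1]^d)}\leq2^{-d}/10$. By averaging, we find $y\in[\frac14,\frac34]^d$ with
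 $$\sum_{k\in\Gamma}\big|\epsilon_k-(\partial_1^mg)((k+y)/L)\big|\leq N/10.$$
 So $\epsilon$ differs in at most $N/10$ places from the sign vector on $\Gamma$ of some element of $\Sigma_d^n(\sigma^{(m)})$.

 We count these sign vectors. The function $\sigma^{(m)}$ has the same form as $\sigma$. Regard $\beta_j,b_j,e^{b_j},w_{jl},e^{w_{jl}}$ as $q=(2d+3)n$ independent variables. After clearing positive denominators, the sign of a network at $k\in\Gamma$ is the sign of a polynomial of degree at most $D\lesssim nL$ in these variables. By Warren's theorem \cite{warren,gj}, $N\geq q$ real polynomials of degree at most $D$ in $q$ variables have at most $(8eDN/q)^q$ sign vectors. A Hamming ball of radius $N/10$ contains at most $2^{0.47N}$ elements of $\{\pm1\}^\Gamma$. Hence
 $$2^{N-1}\leq(CLN)^q\,2^{0.47N}.$$
 This fails when $N$ is comparable to a sufficiently large multiple of $n\log n$. For this choice of $L$, some $f_\epsilon$ with $\|f_\epsilon\|_{\mathcal B^s}\lesssim N^{\frac12+\frac{s-m}d}$ has distance at least $2^{-d}/10$ from $\Sigma_d^n(\sigma)$. Normalizing it proves the theorem.
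\end{proof}

Theorem \ref{lower} applies to the logistic function, the hyperbolic tangent, SiLU and Mish. Together with Corollary \ref{general}, it shows that their optimal exponent in $W^{m,p}(\Omega)$ is $\frac12+\frac{s-m}d$ for all $1\leq p\leq\infty$ and $s-m\geq r_0$. In particular, it completes the proof of \eqref{headline}.

The exponent $r$ in the range $r<r_0$ is also the best possible under the hypothesis of Corollary \ref{general}. If $g\in\Sigma_d^n(\exp)$, then $\partial_1^mg$ changes sign at most $n-1$ times on any line, by Descartes' rule. Let $\chi$ be a smooth cutoff equal to $1$ on $\Omega$, and let $\kappa$ be a large multiple of $n$. Then $\chi(x)\cos(\kappa x_1)$ has Barron norm $O(n^s)$, and its distance from $\Sigma_d^n(\exp)$ in $W^{m,\infty}(\Omega)$ is at least $\kappa^m$.

\section{Activation Functions without Exponential Tails}
Some assumption on $\sigma$ is needed in Corollary \ref{general}, even for analytic sigmoids. We prove a lower bound for a class of ridge sums which contains all arctangent networks.

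Let $\mathbb B$ be the closed unit ball. Let $\mathcal R_n$ be the set of functions $\sum_j\psi_j(\theta_j\cdot x)$ on $\mathbb B$ of the following kind. Each $\theta_j$ is a unit vector. Each $\psi_j''$ is a complex rational function with $q_j$ poles on the Riemann sphere, counted with multiplicity, none of which lies in $[-1,1]$. Finally, $\sum_j(q_j+1)\leq n$.

\begin{theorem}\label{rational}
 For every $s\geq0$ and $n\geq1$ there is an $f$ with $\|f\|_{\mathcal B^s}\leq1$ and
 \begin{equation}
  \inf_{g\in\mathcal R_n}\|f-g\|_{L^2(\mathbb B)}\geq c(d,s)\,n^{-\frac12-\frac{2s-1}{2d}}.
 \end{equation}
\end{theorem}
We will construct a test function which is exactly orthogonal to every neuron, so that the size of the weights plays no role. The sum of squares in Step 2 is related to positivity arguments used for quadrature \cite{vybiral} and for reproducing filters of shift-invariant spaces \cite{ostrovskii}.

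\begin{proof}
 Let $A=A(d)$ be a large constant. Let $\nu$ be the least integer with $D:=\binom{\nu+d}d\geq An$, and let $\kappa=A\nu$, which is comparable to $n^{1/d}$. Put
 \begin{equation}
  f(x)=\chi(x)\int_{S^{d-1}}\cos(\kappa\theta\cdot x)d\theta,
 \end{equation}
 where $d\theta$ is the uniform probability measure and $\chi\in C_c^\infty(\mathbb R^d)$ is real and equal to $1$ near $\mathbb B$. Then $\|f\|_{\mathcal B^s}\lesssim\kappa^s$. It suffices to show that $\|f-g\|_{L^2(\mathbb B)}\gtrsim\kappa^{-(d-1)/2}$ for each $g=\sum_j\psi_j(\theta_j\cdot x)$ in $\mathcal R_n$.

 \emph{Step 1: test functions from polynomials.} Let $Y=\sum_kY_k$ be a polynomial on $\mathbb C^d$, with $Y_k$ homogeneous of degree $k$. For $\theta\in S^{d-1}$, define
 \begin{equation}\label{radon}
  R(\theta,t)=\sum_kY_k(\theta)\sin((k+1)\arccos t)\qquad(|t|\leq1),
 \end{equation}
 and $R(\theta,t)=0$ for $|t|>1$. The function $\sin((k+1)\arccos t)$ has the parity of $k$, and is orthogonal on $[-1,1]$ to polynomials of degree less than $k$. Its integral against $e^{-iut}$ therefore has the form $u^k\Psi_k(u^2)$, where $\Psi_k$ is entire and $|\Psi_k(u^2)|\leq C_ke^{|\Im u|}$. We have $|\Im\sqrt{\zeta\cdot\zeta}|\leq|\Im\zeta|$ on $\mathbb C^d$. The Paley--Wiener--Schwartz theorem thus gives a distribution $\phi$, supported in $\mathbb B$, with $\langle\phi,e^{-i\zeta\cdot x}\rangle=\sum_kY_k(\zeta)\Psi_k(\zeta\cdot\zeta)$. Taking $\zeta=u\theta$ shows that $R$ is the Radon transform of $\phi$, that is,
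 \begin{equation}\label{slice}
  \langle\phi,\psi(\theta\cdot x)\rangle=\int_{-1}^1R(\theta,t)\psi(t)dt
 \end{equation}
 for every $\psi$ which is smooth near $[-1,1]$.

 Each $z\notin[-1,1]$ can be written as $z=(\omega+\omega^{-1})/2$ with $0<|\omega|<1$, and this correspondence is conformal. The classical formula $\int_{-1}^1\sin((k+1)\arccos t)(z-t)^{-1}dt=\pi\omega^{k+1}$ gives
 \begin{equation}
  \int_{-1}^1\frac{R(\theta,t)}{z-t}dt=\pi\omega Y(\omega\theta).
 \end{equation}
 If $\omega\mapsto Y(\omega\theta)$ vanishes to order $l$ at the point corresponding to $z$, then $R(\theta,\cdot)$ annihilates $(z-t)^{-1},\dots,(z-t)^{-l}$. If it vanishes to order $l+1$ at $0$, then $R(\theta,\cdot)$ annihilates polynomials of degree at most $l$. By partial fractions, $q_j+1$ such vanishing conditions ensure that $R(\theta_j,\cdot)$ annihilates $\psi_j''$. Taken over all $j$, these conditions define an ideal $\mathcal I$ of polynomials, of codimension at most $n$. By \eqref{slice},
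 \begin{equation}\label{orthogonal}
  \langle\Delta\phi,g\rangle=\sum_j\langle\phi,\psi_j''(\theta_j\cdot x)\rangle=0\qquad\text{whenever }Y\in\mathcal I.
 \end{equation}

 \emph{Step 2: the choice of $Y$.} Give the $D$-dimensional space of polynomials of degree at most $\nu$ the inner product obtained by averaging over the points $y=e^{i\alpha}\theta$, with $\alpha\in[-\pi,\pi]$ and $\theta\in S^{d-1}$. Rotations and unimodular scalars preserve this inner product and act transitively on these points. Hence any orthonormal basis $Q_1,\dots,Q_D$ satisfies $\sum_l|Q_l(e^{i\alpha}\theta)|^2=D$. Choose one whose first $D-n$ elements lie in $\mathcal I$, and let
 \begin{equation}
  p(\alpha,\theta)=\frac1D\sum_{l\leq D-n}|Q_l(e^{i\alpha}\theta)|^2.
 \end{equation}
 Then $0\leq p\leq1$, and the average of $1-p$ is $n/D\leq1/A$. At $y=e^{i\alpha}\theta$ we have $y\cdot y=e^{2i\alpha}$ and $\bar y=y/(y\cdot y)$. So for each integer $k\geq\nu$, the function $e^{2ik\alpha}\overline{Q_l(y)}$ is a polynomial in $y$. It follows that $e^{2ik\alpha}p(\alpha,\theta)$ is the value at $y$ of a polynomial in $\mathcal I$.

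 Let $L=d+4$ and $H(\alpha)=\cos(\kappa\cos\alpha)\sin^{2L+1}\alpha$. This function is real, and it has only odd frequencies because $H(\alpha+\pi)=-H(\alpha)$. Let $a(\alpha)$ be the part of its Fourier series with frequencies in $[2\nu+2L+1,A\kappa]$. In the normalized $L^2$ norm on the circle, we claim that for $A$ large
 \begin{equation}\label{mass}
  c_0\leq\|a\|\leq1,
 \end{equation}
 where $c_0>0$ does not depend on $A$. Indeed, $\|H\|^2$ is bounded below for $\kappa\geq1$, and half of it comes from positive frequencies. Since $\|H'\|\lesssim\kappa$, the frequencies above $A\kappa$ contribute $O(A^{-2})$. For $|k|\leq\kappa/2$, the phase $\pm\kappa\cos\alpha-k\alpha$ has, at every point, a first or second derivative of size at least $\kappa/4$. By van der Corput's lemma, the $k$-th Fourier coefficient of $H$ is $O(\kappa^{-1/2})$. So the positive frequencies below $2\nu+2L+1$ contribute $O(A^{-1})$. This proves \eqref{mass}.

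 The trigonometric polynomial $a(\alpha)\sin^{2L}\alpha$ has only odd frequencies, all at least $2\nu+1$. Consequently there is $Y\in\mathcal I$ such that
 \begin{equation}
  U(\alpha,\theta):=a(\alpha)\,p(\alpha,\theta)\sin^{2L}\alpha=e^{i\alpha}Y(e^{i\alpha}\theta).
 \end{equation}
 For this $Y$, formula \eqref{radon} reads $2iR(\theta,\cos\alpha)=U(\alpha,\theta)-U(-\alpha,\theta)$ for $0\leq\alpha\leq\pi$.

 \emph{Step 3: the estimates.} By \eqref{slice} and the substitution $t=\cos\alpha$,
 \begin{equation}\label{pairing}
  |\langle\phi,f\rangle|=\frac12\Big|\int_{S^{d-1}}\int_{-\pi}^\pi aHp\,d\alpha\,d\theta\Big|\geq\pi\big(\|a\|^2-\|a\|A^{-1/2}\big)\gtrsim1.
 \end{equation}
 Here we wrote $p=1-(1-p)$, used $|H|\leq1$ and the Cauchy--Schwarz inequality, and took $A$ large. We now regard $A$ as fixed.

 The function $R(\theta,\cos\alpha)$ is the product of $\sin^{2L}\alpha$ and a trigonometric polynomial of degree $O(\kappa)$ and norm at most $1$. Each application of $\partial_t=-(\sin\alpha)^{-1}\partial_\alpha$ lowers the power of the sine by two and, by Bernstein's inequality, multiplies the norm of the other factor by $O(\kappa)$. Since $L>d+3$, we get $R(\theta,\cdot)\in C^{d+3}(\mathbb R)$ and $\|\partial_t^jR(\theta,\cdot)\|_{L^2}\lesssim\kappa^j$ for $j\leq d+3$. Plancherel's theorem in polar coordinates gives
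 \begin{equation}
  \|\Delta\phi\|_{L^2}^2\lesssim\int_{S^{d-1}}\int_{\mathbb R}|u|^{d+3}|\hat R(\theta,u)|^2du\,d\theta\lesssim\sup_\theta\|R(\theta,\cdot)\|_{L^2}\|\partial_t^{d+3}R(\theta,\cdot)\|_{L^2}\lesssim\kappa^{d+3}.
 \end{equation}
 Finally, $\Delta f=-\kappa^2f$ near $\mathbb B$. By \eqref{orthogonal} and \eqref{pairing},
 $$\kappa^2\lesssim|\langle\Delta\phi,f-g\rangle|\lesssim\kappa^{\frac{d+3}2}\|f-g\|_{L^2(\mathbb B)},$$
 which is the required bound.
\end{proof}

\begin{corollary}\label{arctan}
 For the arctangent, Makovoz's rate is the exact order of approximation:
 \begin{equation}
  \sup_{\|f\|_{\mathcal B^1}\leq1}\ \inf_{f_n\in\Sigma_d^n(\arctan)}\|f-f_n\|_{L^2(\Omega)}\asymp n^{-\frac12-\frac1{2d}}.
 \end{equation}
\end{corollary}
\begin{proof}
 The second derivative of $\arctan(at+b)$ is rational with at most four poles, none of them real. So $\Sigma_d^n(\arctan)\subset\mathcal R_{5n}$, and Theorem \ref{rational} gives the lower bound. The upper bound holds for Heaviside networks by \cite{barron93,makovoz}, and the Heaviside function is the limit in $L^2_{loc}$ of $\frac12+\frac1\pi\arctan(kt)$.
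\end{proof}

Theorem \ref{rational} also shows that the large weights in our construction cannot be avoided.

\begin{corollary}\label{weights}
 Let $\sigma$ be the logistic function, $s\geq0$, $n\geq1$ and $W\geq2$. There is an $f$ with $\|f\|_{\mathcal B^s}\leq1$ such that every $f_n\in\Sigma_d^n(\sigma)$ with $\sum_j|\beta_j|\leq W$ satisfies
 \begin{equation}
  \|f-f_n\|_{L^2(\Omega)}\geq c(d,s,\Omega)\big(n\log^2(nW)\big)^{-\frac12-\frac{2s-1}{2d}}.
 \end{equation}
 In particular, the rate $n^{-\frac12-\frac sd}$ requires $\log(nW)\gtrsim n^{1/(2d+4s-2)}$.
\end{corollary}
\begin{proof}
 Let $0<\delta\leq\frac12$. We claim that each $\sigma(at+b)$ is within $O(\delta)$, in $L^2([-1,1])$, of a rational function with $O(\log^2(1/\delta))$ poles, none in $[-1,1]$. If $|a|>\delta^{-2}$, we may reduce $|a|$ to $\delta^{-2}$ while keeping $b/a$ fixed, since both neurons are within $O(\delta)$ of the same step function. If then $|b|>2\delta^{-2}$, the neuron is within $O(\delta)$ of a constant. So it suffices to approximate $\sigma$ uniformly on $[-T,T]$, where $T=3\delta^{-2}$.

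 The function $\sigma$ is holomorphic and bounded by an absolute constant on $\{|\Re z|\leq2T,\ |\Im z|\leq1+|\Re z|\}$. Split the boundary of this region into $O(\log T)$ arcs, each of length at most half its distance from $[-T,T]$. On each arc choose a point $z_0$, and replace the kernel $(z-t)^{-1}$ in Cauchy's formula by $\sum_{l<k}(z_0-z)^l(z_0-t)^{-l-1}$. The result has $O(k\log T)$ poles and error $O(2^{-k}\log T)$. Taking $k$ of order $\log(1/\delta)$ proves the claim.

 Thus $f_n$ is within $O(W\delta)$ of $\mathcal R_{n'}$ in $L^2(\mathbb B)$, where $n'=\lceil Cn\log^2(1/\delta)\rceil$. Take $\delta=(nW)^{-C'}$ with $C'=C'(d,s)$ large. This error is then at most half of the lower bound which Theorem \ref{rational} gives for $\mathcal R_{n'}$, and the result follows.
\end{proof}

\section{Conclusion}
The optimal exponent in Barron's theorem is $\frac12+\frac1d$ for the logistic function and the hyperbolic tangent, and $\frac12+\frac1{2d}$ for the arctangent. More generally, two-layer networks whose activation function has an exponential tail approximate $\mathcal B^s$ at the rate $n^{-\frac12-\frac sd}$ for $s>\frac d{2(d-1)}$, just as cosine networks do. For these activation functions, this answers the question in \cite{sx-general} about improving the stratified sampling rate. For the logistic function the gain disappears when the weights are polynomially bounded, so restricting the weights changes the exponent itself.

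Several questions are left open. A logarithmic factor separates the two sides of \eqref{headline}. Theorem \ref{lower} does not cover SoftPlus, ELU or the activation functions with Gaussian tails, for which we have proved only the upper bound. For the logistic function and $s<\frac d{2(d-1)}$, the optimal exponent lies between $s$ and $\frac12+\frac sd$. We expect it to be $s$, which would follow in the uniform norm if a sum of $n$ univariate logistic neurons could change sign only $n^{1+o(1)}$ times. Finally, Corollary \ref{weights} suggests a trade-off between the rate and the size of the weights, and its exact form is unknown.

\end{document}
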